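\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\OO{\mathcal{O}}
\def\mm{\mathfrak{m}}

\begin{document}

\title[Diophantine equations with Meixner polynomials]{Diophantine equations with Meixner, Krawtchouk and Charlier polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find all functional decompositions of the polynomials $M_n$ of the Meixner class, in every degree and for all complex parameters. This class contains the Meixner, Krawtchouk, Charlier and Meixner--Pollaczek polynomials. Apart from pure powers and explicit cases of degrees $6$ and $8$, every decomposition comes from a reflection symmetry. For rational parameters in the range of orthogonality and $n\geq5$, we then determine all $g\in\Q[x]$ of degree at least $3$ for which $M_n(x)=g(y)$ has infinitely many rational solutions with a bounded denominator. For $n\geq 33$ we also treat the discrete families outside that range.
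\end{abstract}

\maketitle

\section{Introduction}

A \emph{nontrivial decomposition} of $f\in\C[x]$ is an identity $f=g\circ h$ in which $g,h\in\C[x]$ both have degree at least $2$. For linear $\ell$, we regard $g\circ h$ and $(g\circ\ell^{-1})\circ(\ell\circ h)$ as \emph{equivalent}. The theory of decompositions goes back to Ritt \cite{Ri}. By a criterion of Bilu and Tichy \cite{BT}, the decompositions of $f,g\in\Q[x]$ govern the finiteness of the set of integer solutions of $f(x)=g(y)$. To use this criterion for a given $f$ and an arbitrary $g$, one has to know all decompositions of $f$.

For the classical continuous orthogonal polynomials $p_n$ this information comes from the differential equation, which forces the local maxima of $|p_n|$ to vary monotonically. Stoll and Tichy \cite{ST1} proved in this way that, apart from the Chebyshev case, $ap_n(x)+bp_m(y)=c$ has finitely many integer solutions when $n>m\geq4$; see also \cite{KT2,St1}.

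Much less is known about the discrete families, which satisfy a difference equation instead. Following Kirschenhofer, Peth\H{o} and Tichy \cite{KPT}, Bilu, Stoll and Tichy \cite{BST} studied equal values of the special Meixner polynomials that count lattice points in octahedra. Stoll and Tichy \cite{ST2} extended this to two Meixner or two Krawtchouk polynomials, under restrictions on the parameters. The last two papers bypass the decomposition problem by showing that a quotient of leading coefficients is not a perfect power (see \cite[Section 4]{KT1}), an argument which is not available for arbitrary $g$. Stoll \cite{St2} treated arbitrary $g$ for binary Krawtchouk polynomials within certain ranges of the parameters. To our knowledge the general problem has remained open, even in the binary Krawtchouk case.

Here we solve the decomposition problem for the whole class introduced by Meixner \cite{Me}. For $s,\beta,\gamma\in\C$ put $M_0=1$, $M_1=x$ and
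\begin{equation}\label{rec}
M_{j+1}(x)=(x-2js)M_j(x)-j\bigl(\beta+(j-1)\gamma\bigr)M_{j-1}(x).
\end{equation}
For a given degree $n$ we write
$$d=4(s^2-\gamma),\qquad w=\beta+(n-1)\gamma .$$
Up to linear changes, $d=0$ gives the Hermite and Laguerre polynomials, and $d\neq0$ gives the Charlier, Meixner, Krawtchouk and Meixner--Pollaczek polynomials. Three combinatorial examples of triples $(s,\beta,\gamma)$ are the following.
\begin{itemize}
\item For $(q/2-1,(q-1)N,1-q)$, the polynomial $M_n((q-1)N-qx)/n!$ is the $q$-ary Krawtchouk polynomial for length $N$.
\item For $(0,-1,-1)$, the number $M_n(2x+1)/n!$ counts the points of $\Z^n$ with $|x_1|+\dots+|x_n|\leq x$.
\item For $((q+1)/2,-nq,q)$, we get the volume of a Hamming ball: $M_n((q-1)x+n)/n!=\sum_{j\leq n}\binom xj(q-1)^j$.
\end{itemize}

We shall see that $M_n=(x-(n-1)s)^n$ if $w=d=0$, and that for even $n$ and $sw=0$ there is a polynomial $\widetilde M_n$ with
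\begin{equation}\label{sym}
M_n(x)=\widetilde M_n\bigl((x-(n-1)s)^2\bigr).
\end{equation}

\begin{theorem}\label{DEC}
Let $s,\beta,\gamma\in\C$ and $(w,d)\neq(0,0)$. Then $M_n$ has a nontrivial decomposition $g\circ h$ with $\deg h=k$ if and only if one of the following holds.
\begin{itemize}
\item[i)] $k=2$, $n\geq 4$ is even and $sw=0$;
\item[ii)] $(n,k)=(6,3)$, $s=0$ and $80w^2+40wd+21d^2=0$;
\item[iii)] $(n,k)=(6,3)$ and $16s^2+20w+9d=720w^2+320wd-21d^2=0$;
\item[iv)] $(n,k)=(8,4)$, $s=0$ and $112w^3+112w^2d+77wd^2+32d^3=0$.
\end{itemize}
In case \textup{i)} the decomposition is equivalent to \eqref{sym}. The other cases do not occur for rational $s,\beta,\gamma$.
\end{theorem}

For $w=0$ the zeros of $M_n$ form an arithmetic progression, and this case is known, see \cite{BBKPT}. Our second result concerns shifted polynomials.

\begin{theorem}\label{ZER}
Let $s,\beta,\gamma\in\C$, $d\neq0$ and $n\geq33$. For every $b\in\C$, at least three zeros of $M_n(x)+b$ are simple.
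\end{theorem}

We call $(s,\beta,\gamma)$ \emph{definite in degree $n$} if there is $\lambda\in\C^*$ such that $\lambda s$ is real and $\lambda^2(\beta+j\gamma)>0$ for $0\leq j<n$. This covers the usual ranges of orthogonality of all the families named above (with $n\leq N$ for Krawtchouk polynomials), as well as the octahedral example. An equation has \emph{infinitely many solutions with a bounded denominator} if it has infinitely many solutions $x,y\in D^{-1}\Z$ for some positive integer $D$.

\begin{theorem}\label{DIO}
Let $s,\beta,\gamma\in\Q$ and $g\in\Q[x]$. Assume that either
\begin{itemize}
\item[a)] $n\geq5$, $\deg g\geq3$ and $(s,\beta,\gamma)$ is definite in degree $n$, or
\item[b)] $n\geq33$, $\deg g\geq2$ and $d\neq0$.
\end{itemize}
Then $M_n(x)=g(y)$ has infinitely many solutions with a bounded denominator if and only if, for some $P\in\Q[x]$,
\begin{itemize}
\item[i)] $g=M_n\circ P$, or
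\item[ii)] $n$ is even, $sw=0$, $g=\widetilde M_n\circ P$, and $x^2=P(y)$ has infinitely many solutions with a bounded denominator.
\end{itemize}
\end{theorem}

From this we obtain the counterpart of the theorem of Stoll and Tichy for the Charlier, Meixner and Krawtchouk polynomials.

\begin{theorem}\label{TWO}
Let $n>m\geq4$, and let $(s,\beta,\gamma)\in\Q^3$ be definite in degree $n$. For $a,b,c\in\Q$ with $ab\neq0$, the equation
$$aM_n(x)+bM_m(y)=c$$
has only finitely many integer solutions.
\end{theorem}

Theorems \ref{DIO} and \ref{TWO} inherit the ineffectivity of the Bilu--Tichy criterion. On the other hand, Theorem \ref{ZER} and the theorem of Schinzel and Tijdeman \cite{SchT} give, for rational parameters and $b\in\Q$, an effective bound for the integer solutions of $M_n(x)+b=y^l$ with $|y|,l\geq2$. We have not tried to optimize the number $33$. The Hahn polynomials lie outside the Meixner class and are not treated here.

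Our proofs do not use the location of the extrema. We reduce $M_n$ at a place above a prime $p$ slightly smaller than $n$, using a congruence of the type found by Carlitz \cite{Ca} for Hermite and Laguerre polynomials. A decomposition then yields a polynomial with few values on a coset of $\F_p$. We study it by differentiation, as Carlitz, Lewis, Mills and Straus \cite{CLMS} did for minimal value sets. When the reduction degenerates to a pure power, we compare the decomposition with its mirror image. Kreso and Rakaczki \cite{KR} made such a comparison for Euler polynomials, where the symmetry is exact; here it holds only modulo $w$.

\section{Decomposition of polynomials of the Meixner class}

We begin with three general lemmas, and then collect the properties of $M_n$ needed for Theorem \ref{DEC}. The first lemma is standard; compare \cite[Lemma 2.1]{KR}.

\begin{lemma}\label{NF}
Every decomposition of $f=x^n+A_1x^{n-1}+\dots+A_n\in\C[x]$ is equivalent to one of the form $f=g\circ h$ with
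$$g=x^t+g_1x^{t-1}+\dots+g_t,\qquad h=x^k+h_1x^{k-1}+\dots+h_{k-1}x.$$
The $g_i$ and $h_j$ are given by polynomials in $A_1,\dots,A_n$ over $\Z[1/t]$, which depend only on $k,t$ and have no constant term. Those for $h_1,\dots,h_{k-1},g_1$ involve only $A_1,\dots,A_k$.
\end{lemma}

\begin{proof}
Compose $h$ with a linear polynomial so that it is monic and vanishes at $0$. As $\deg(f-h^t)\leq n-k$, for $j<k$ the difference $A_j-th_j$ is an integer polynomial in $h_1,\dots,h_{j-1}$. This determines $h$. The $g_i$ are then obtained by repeated division by $h$.
\end{proof}

\begin{lemma}\label{KEY}
Let $\F$ be an algebraically closed field of characteristic $p$, and let $\Pi=x^p-ex-c\in\F[x]$ with $e\neq0$. Suppose that $\Pi R=g\circ h$, where $R,g,h\in\F[x]$ are monic of degrees $r,t,k$, with $1\leq r<p$ and $t,k\geq2$. Then $r\geq k-1$. If moreover
\begin{equation}\label{cond}
\lceil r/k\rceil+\lfloor 2r/k\rfloor<t,
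\end{equation}
then $k\mid r+1$ and $h=(x-a)^k+b$ for some $a,b\in\F$.
\end{lemma}

\begin{proof}
Note that $k<p$. The zeros of $\Pi$ form a set $x_0+\theta\F_p$ with $\theta\ne0$, over which every polynomial of degree at most $p-2$ has sum $0$. If $r\leq k-2$, this applies to $1,h,\dots,h^{t-1}$. But $h$ takes at most $t$ values on this set, each of them at most $k<p$ times. This contradicts the invertibility of the Vandermonde matrix. Hence $r\geq k-1$.

Assume \eqref{cond}. Since $\Pi'=-e$, we have
$$g'(h)\,h'R-g(h)\,R'=-eR^2.$$
The powers $1,x,\dots,x^{k-1}$ form a basis of $\F[x]$ over $\F[h]$. Write
$$h'R=\sum_i x^iU_i(h),\qquad R'=\sum_i x^iV_i(h),\qquad R^2=\sum_i x^iW_i(h).$$
Then $\deg U_i\leq\lceil r/k\rceil$, $\deg W_i\leq\lfloor2r/k\rfloor$ and $g'U_i-gV_i=-eW_i$. Therefore
$$e(U_iW_j-U_jW_i)=g\,(U_iV_j-U_jV_i).$$
The left side has degree less than $t$, so it vanishes for all $i,j$. Thus $R/h'=R^2/(h'R)$ lies in $\F(h)$, and so $\Pi h'=G(h)$ for some $G\in\F(x)$. Comparing degrees gives $k\mid p-1$, hence $k\mid r+1$.

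Differentiating $\Pi h'=G(h)$, we find
$$\frac{h''}{h'^2}=\frac{G'(h)+e}{G(h)}=\frac{Q_1(h)}{Q_2(h)}$$
with coprime $Q_1,Q_2\in\F[x]$. As $Q_2(h)$ divides $h'^2$, we have $\deg Q_2\leq1$. The left side has degree $-k$, so $Q_2$ is linear and $Q_1$ is constant. Comparing leading coefficients, we get $k(h-b)h''=(k-1)h'^2$ for some $b\in\F$. At a zero of $h-b$ of multiplicity $j$ this gives $kj(j-1)=(k-1)j^2$ in $\F$. Since $1\leq j\leq k<p$, it follows that $j=k$.
\end{proof}

We use Nagura's theorem \cite{Na}: for $X\geq25$ there is a prime in $(X,6X/5)$.

\begin{lemma}\label{PR}
Let $n=kt\geq12$ with $k\geq3$, $t\geq2$ and $(n,k)\neq(16,4)$. There is a prime $p\geq11$ such that $r=n-p$ satisfies $1\leq r<p-1$, condition \eqref{cond}, and $(k,r)\notin\{(3,2),(4,3)\}$.
\end{lemma}

\begin{proof}
If $r<n/4$, then $\lceil r/k\rceil\leq\lceil t/4\rceil\leq\lfloor t/2\rfloor$ and $\lfloor2r/k\rfloor<\lceil t/2\rceil$, so \eqref{cond} holds. For $n\geq34$ take $p\in(3n/4,9n/10)$; then $4\leq r<n/4$. For $n\leq33$ the largest prime below $n$ has $r<n/4$. It is suitable unless $k=3$ and $n\in\{15,21,33\}$, and in these cases $p=n-4$ works.
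\end{proof}

For fixed $n$ we may take $s,w,d$ as the independent parameters. Replacing them by $\lambda s,\lambda^2w,\lambda^2d$ turns $M_n(x)$ into $\lambda^nM_n(x/\lambda)$; we call this \emph{scaling}. Fix $\delta$ with $\delta^2=d$, and put
$$f(x)=M_n(x+(n-1)s)=\sum_{j=0}^nA_jx^{n-j}.$$
By \eqref{rec}, each $A_j$ is a polynomial in $s,w,d$ over $\Z[1/2]$. We write $B_j$ for the Bernoulli numbers.

\begin{proposition}\label{COEF}
Let $z(u)$ be the power series with $z(0)=0$ and $z'=1+2sz+\gamma z^2$. Then $A_j=\binom nj\mu_j$, where
$$\sum_{j\geq0}\mu_j\frac{u^j}{j!}=\exp\sum_{j\geq2}\kappa_j\frac{u^j}{j!},\qquad
\kappa_j=-(n+1)\frac{B_j\delta^j}{j}-w\,z^{(j-1)}(0).$$
\end{proposition}

\begin{proof}
By \eqref{rec}, the series $G(z)=\sum M_j(x)z^j/j!$ satisfies
$$(1+2sz+\gamma z^2)G'=(x-\beta z)G.$$
Hence $G(z(u))=e^{xu-\beta Z}$, where $Z=\int_0^uz$. Let $S=(2/\delta)\sinh(\delta u/2)$, read as $S=u$ if $\delta=0$. One checks that $1/z=S'/S-s$. This gives $z'=z^2/S^2$ and $(\log(z/S))'=s+\gamma z$, that is, $z=Se^{su+\gamma Z}$. Therefore
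$$\frac{M_n(x)}{n!}=\operatorname*{Res}_{u=0}\frac{G(z(u))\,z'}{z^{n+1}}
=\operatorname*{Res}_{u=0}\frac{e^{(x-(n-1)s)u-wZ}}{S^{n+1}}.$$
Now use $\log(u/S)=-\sum_{j\geq2}B_j(\delta u)^j/(j\cdot j!)$.
\end{proof}

In particular $A_1=0$, and
\begin{equation}\label{kap}
\begin{aligned}
\kappa_2&=-w-\tfrac{n+1}{12}d, & \kappa_3&=-2sw,\\
\kappa_4&=\tfrac{n+1}{120}d^2-6s^2w+\tfrac12wd, & \kappa_5&=\kappa_3(12s^2-2d),\\
\kappa_6&=-\tfrac{n+1}{252}d^3-w(120s^4-30s^2d+d^2), & \kappa_7&=\kappa_3(360s^4-120s^2d+\tfrac{17}2d^2).
\end{aligned}
\end{equation}
Further, $\mu_2=\kappa_2$, $\mu_3=\kappa_3$, $\mu_4=\kappa_4+3\kappa_2^2$, $\mu_5=\kappa_5+10\kappa_2\kappa_3$, and
\begin{align*}
\mu_6&=\kappa_6+15\kappa_2\kappa_4+10\kappa_3^2+15\kappa_2^3,\\
\mu_7&=\kappa_7+21\kappa_2\kappa_5+35\kappa_3\kappa_4+105\kappa_2^2\kappa_3.
\end{align*}
If $sw=0$, then $\kappa_j=A_j=0$ for all odd $j$, which gives \eqref{sym}. If $w=0$, then $f$ does not depend on $s$, and if $w=d=0$, then $f=x^n$.

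Given a prime $p$, we extend the $p$-adic absolute value to $\C$. We denote it by $|\cdot|$, its valuation ring by $\OO$, the maximal ideal by $\mm$ and the residue field by $\F$. A bar denotes reduction modulo $\mm$. By the theorem of von Staudt and Clausen, $\kappa_j$ and $\mu_j$ are polynomials in $s,w,d$ with $p$-integral coefficients for $j\leq p-2$.

\begin{proposition}\label{RED}
Let $n=p+r$ with $p\geq7$ prime and $1\leq r<p$, and let $s,w,d\in\OO$.
\begin{itemize}
\item[i)] We have $\overline M_n=\overline M_p\overline M_r$ and $\overline M_p=x^p-\bar\delta^{p-1}x-c$ with $c\in\F$.
\item[ii)] If $\bar d=0$, then $\overline M_n$ has exactly one multiple zero $\xi$. Its multiplicity is at least $p$. If it is at least $p+2$, then $\bar s\xi+\bar\beta=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Modulo $\mm$, the coefficients in \eqref{rec} have period $p$ in $j$, and the last one vanishes for $j=p$. This gives the factorization. Now apply Proposition \ref{COEF} in degree $p$. We get $A_j\in\mm$ for $1\leq j\leq p-2$. Since $pB_{p-1}\equiv-1\pmod p$, we also get $A_{p-1}\equiv p\kappa_{p-1}\equiv-\delta^{p-1}\pmod\mm$. A translation of $x$ changes only the constant term of the reduction, so i) follows.

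If $\bar d=0$, then $\overline M_p=(x-\xi)^p$ for some $\xi$. For $\gamma=s^2$ we have the Laguerre--Hermite equation
$$(sx+\beta)M_r''-xM_r'+rM_r=0,$$
which is an identity over $\Z[s,\beta]$. As $r<p$, any multiple zero $\xi'$ of $\overline M_r$ satisfies $\bar s\xi'+\bar\beta=0$. Induction with \eqref{rec} then gives $\overline M_j(\xi')=\prod_{i=0}^{j-1}(\xi'-i\bar s)$ for all $j$. Hence $\overline M_p(\xi')=0$, so $\xi'=\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DEC}]
We work with $f$, and we take $s=0$ if $w=0$. Let $f=g\circ h$ be a nontrivial decomposition as in Lemma \ref{NF}. Then $h_1=0$. If $k=2$, then $h=x^2$, so $A_3=0$ and $sw=0$. Together with \eqref{sym}, this settles the case $k=2$.

Let $k\geq3$, and assume first that $n\geq10$. We take $p=7$ if $(n,k)=(10,5)$, $p=13$ if $(n,k)=(16,4)$, and the prime from Lemma \ref{PR} otherwise. Put $r=n-p$, and note that $k,t,r<p$. After scaling, $s,w,d$ lie in $\OO$ and at least one of them is a unit. By Lemma \ref{NF}, $g,h\in\OO[x]$. We derive a contradiction in each of two cases.

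\smallskip
\underline{The case $\bar d=0$.}
Let $\xi$ be the only multiple zero of $\bar f$. Its multiplicity exceeds $k$, so $\bar h(\xi)$ is a multiple zero of $\bar g$. Thus every zero of $\bar h-\bar h(\xi)$ is a multiple zero of $\bar f$, and $\bar h=(x-\xi)^k+\bar h(\xi)$. From $h_1=h(0)=0$ we get $\bar h=x^k$.

We claim that $\bar w=0$. If $r\geq2$, this follows from $\bar A_2=0$, as $\binom n2$ is a unit. Let $r=1$. Then $p\geq11$ and $k+2\leq p-2$. For $2\leq j\leq p-2$, the number $\binom nj$ is divisible by $p$ exactly once, so $A_j\in p\OO$. By Lemma \ref{NF}, $h\equiv x^k$ and $g_1\equiv0$ modulo $p\OO$. Hence, modulo $p^2\OO$, the polynomial $h^t+g_1h^{t-1}$ has no terms of degree less than $n-k$. As $k+2<2k$, we obtain $A_{k+1},A_{k+2}\in p^2\OO$, and so $\bar\mu_{k+1}=\bar\mu_{k+2}=0$. For $d=0$ we have $z=u/(1-su)$, so Proposition \ref{COEF} gives
$$\bar\mu_{j+1}=j(\bar s\bar\mu_j-\bar w\bar\mu_{j-1})\qquad(1\leq j\leq p-3).$$
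If $\bar w\neq0$, descending induction gives $\bar\mu_0=0$, which is false. This proves the claim.

It follows that $s$ is a unit, and therefore $w\neq0$. Also $\bar f=x^n$ and $\bar g=x^t$. Put
$$f^*(x)=(-1)^nf(-x),\quad h^*(x)=(-1)^kh(-x),\quad g^*(x)=(-1)^ng((-1)^kx).$$
Then $f^*=g^*\circ h^*$ also has the form of Lemma \ref{NF}. For odd $j$ the polynomial $A_j$ is divisible by $w$, so $f^*\equiv f$ modulo $w\OO$. By Lemma \ref{NF}, $h^*=h+wH$ and $g^*=g+wG$ with $G,H\in\OO[x]$. Consequently $(f^*-f)/w$ reduces to
$$\bar G(x^k)+t\,x^{n-k}\bar H(x).$$
This has no term in $x^r$, because $r<n-k$ and $k\nmid r$. Hence $A_p/w\in\mm$. But by Proposition \ref{COEF}, the polynomial $A_p/w$ takes at $w=d=0$ the value
$$-\binom np(p-1)!\,s^{p-2},$$
which is a unit. This is a contradiction.

\smallskip
\underline{The case $\bar d\neq0$.}
By Proposition \ref{RED}, Lemma \ref{KEY} applies to $\bar f$. The inequality $r\geq k-1$ excludes $(n,k)=(10,5)$. In all other cases \eqref{cond} holds, so $k\mid r+1$ and $\bar h=x^k$. Thus $\bar A_j=0$ whenever $k\nmid j$. For $j\leq r$ the number $\binom nj$ is a unit, and $\kappa_j$ is an integer polynomial in the $\mu_i$, homogeneous of weight $j$ when $\mu_i$ has weight $i$. Therefore
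\begin{equation}\label{van}
\bar\kappa_j=0\qquad\text{for }2\leq j\leq r,\ k\nmid j.
\end{equation}
We now compute modulo $\mm$. From $\kappa_2\equiv0$ we see that $w\equiv-(n+1)d/12$ is a unit, and that
$$\kappa_4\equiv(n+1)d(15s^2-d)/30.$$
If $k=3$, then $r\geq5$. So $d\equiv15s^2$ and $\kappa_5\equiv36s^3w\not\equiv0$, contrary to \eqref{van}. If $k\geq4$, then $\kappa_3\equiv0$ gives $s\equiv0$. Hence $\kappa_4\not\equiv0$ and $\kappa_6\equiv5(n+1)d^3/63\not\equiv0$. This contradicts \eqref{van} unless $(k,r)=(4,3)$.

By the choice of $p$, we are left with $n=16$, $k=4$, $p=13$. Here $\kappa_2$ and all $\kappa_j$ with odd $j$ lie in $\mm$. For $s=0$ we have $\kappa_{10}=-17d^5/132-31wd^4$. We find $\kappa_4\equiv-d^2$, $\kappa_6\equiv3d^3$ and $\kappa_{10}\equiv4d^5$, so
$$\mu_{10}\equiv\kappa_{10}+210\kappa_4\kappa_6\equiv-2d^5.$$
Since $\binom{16}{10}=13\cdot616$, it follows that $A_{10}\notin13\mm$. On the other hand, with $h=x^4+ax^2+bx$ we have
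\begin{gather*}
A_4=6a^2+g_1,\qquad A_5=12ab,\qquad A_6=4a^3+6b^2+3g_1a,\\
A_8=a^4+12ab^2+3g_1a^2+g_2,\qquad A_{10}=6a^2b^2+g_1(a^3+3b^2)+2g_2a.
\end{gather*}
The first four lie in $13\OO$. Hence so do, in turn, $g_1+6a^2$, $ab$, $6b^2-14a^3$, $a^4$ and $g_2$. In particular $a,b\in\mm$, and the last formula gives $A_{10}\in13\mm$, a contradiction.

\smallskip
It remains to examine the pairs $(n,k)=(6,3),(8,4),(9,3)$. We now allow $h(0)\neq0$ and arrange that $g_1=0$.

\smallskip
\underline{The case $(n,k)=(6,3)$.}
We have $f=h^2+g_2$ for some $h,g_2$ exactly when $4A_4=A_2^2$ and $2A_5=A_2A_3$, that is, when $4\kappa_4=3\kappa_2^2$ and $\kappa_5=15\kappa_2\kappa_3$. By \eqref{kap} these conditions read
$$640s^2w+80w^2+40wd+21d^2=0,\qquad sw(16s^2+20w+9d)=0.$$
They hold if and only if ii) or iii) holds.

\smallskip
\underline{The case $(n,k)=(8,4)$.}
Put $X=A_4-A_2^2/4$. The conditions for $f=h^2+g_2$ are $2A_5=A_2A_3$, $4A_6=A_3^2+2A_2X$ and $2A_7=A_3X$. They are equivalent to
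$$\kappa_5=4\kappa_2\kappa_3,\quad \kappa_6=20\kappa_2\kappa_4+18\kappa_3^2-8\kappa_2^3,\quad \kappa_7=\kappa_3(210\kappa_4-140\kappa_2^2).$$
For $s=0$ only the second is nontrivial, and it is the equation in iv). Let $sw\neq0$. The first condition gives $w=-3s^2-d/4$, and the third then gives $40s^4+10s^2d-d^2=0$. So $d\neq0$, and we scale to $d=12$. Then $s^2$, $w$ and the right side of the second condition are integral at every place above $7$. By \eqref{kap}, $\kappa_6$ is not, a contradiction.

\smallskip
\underline{The case $(n,k)=(9,3)$.}
If $f=h^3+g_2h+g_3$ with $h=x^3+ax+b$, then
$$A_2=3a,\quad A_3=3b,\quad A_4=3a^2,\quad A_5=6ab,\quad A_7=3a^2b,$$
and $A_8=a(A_6-a^3)$. Hence $7\kappa_4=3\kappa_2^2$, $\kappa_5=6\kappa_2\kappa_3$ and $\kappa_7=90\kappa_2^2\kappa_3$. If $sw\neq0$, the last two equations give $\kappa_2=2s^2-d/3$ and $d=0$. The first then gives $w=0$, which is absurd. If $s=0$, the first equation is $2w^2+wd+d^2=0$. We scale to $d=4$, so that $w^2+2w+8=0$. From \eqref{rec} we compute $a=-12w-40$ and
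\begin{align*}
A_6&=-(1260w^3+15120w^2+53424w+52480),\\
A_8&=945w^4+16380w^3+96012w^2+217008w+147456.
\end{align*}
Using $w^2=-2w-8$, we get $A_8-a(A_6-a^3)=-1728(17w+38)\neq0$, a contradiction.

\smallskip
Finally, the binary forms in $w,d$ in ii)--iv) are irreducible over $\Q$. The two quadratic forms have nonsquare discriminants, and Eisenstein's criterion at $7$ applies to the cubic form. This proves the last assertion.
\end{proof}

\section{Simple zeros of shifted polynomials}

Each simple zero of a nonzero reduction of $F\in\OO[x]$ lifts to a simple zero of $F$. We find such zeros by means of the next lemma.

\begin{lemma}\label{WR}
Let $\Phi=(x^p-ex-c)R+\ell\in\F[x]$, where $R$ is monic of degree $m$, $2\leq m<p$, $\deg\ell\leq1$ and $(e,\ell)\neq(0,0)$. Then $\Phi$ has at least $p-3m$ simple zeros.
\end{lemma}

\begin{proof}
The polynomial $\Phi'R-\Phi R'=-eR^2+\ell'R-\ell R'$ is nonzero, as its leading term shows. Hence $\deg\gcd(\Phi,\Phi')\leq2m$. So the multiple zeros account for at most $4m$ of the $p+m$ zeros of $\Phi$.
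\end{proof}

\begin{proof}[Proof of Theorem \ref{ZER}]
Choose a prime $p$ such that $r=n-p$ satisfies $4\leq r\leq(n-3)/4$. For $n\geq39$ it exists by Nagura's theorem with $X=3(n+1)/4$, and for $33\leq n\leq38$ one of $29$ and $31$ works. Then $p-3r\geq3$. Scale so that $s,w,d\in\OO$ and one of them is a unit.

If $b\notin\OO$, then $(M_n(b^{1/n}x)+b)/b$ reduces to $x^n+1$, whose zeros are simple. If $b\in\OO$ and $(\bar d,\bar b)\neq(0,0)$, we apply Proposition \ref{RED} and Lemma \ref{WR}. So let $\bar d=\bar b=0$. The only multiple zero $\xi$ of $\overline M_n$ has multiplicity $\nu=p+m$ with $0\leq m\leq r$. We are done if $\nu\leq n-3$, so we may assume $m\geq2$. Then $\bar s\xi+\bar\beta=0$. Here $s$ is a unit, since otherwise $\bar\beta=\bar\gamma=\bar w=0$.

Scale by a unit so that $s-\delta/2=1$. Then $\gamma=1+\delta$, and $N=-\beta/\gamma$ lies in $\OO$ and reduces to $\xi$. The generating function of the polynomials $M_j(x+N)$ is $(1+z)^N(1+\delta z/(1+z))^{x/\delta}$. With $[x]_j^\delta=x(x-\delta)\cdots(x-(j-1)\delta)$, it follows that
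\begin{equation}\label{newt}
M_n(x+N)+b=\sum_{j=0}^na_j[x]_j^\delta,\qquad a_j=\binom nj\prod_{i=j}^{n-1}(N-i)\quad(j\geq1).
\end{equation}
We know that $a_\nu$ is a unit and $a_j\in\mm$ for $j<\nu$. Taking $j=\nu-1$, we get $\bar N=m-1$. The formula for $a_j$ now gives
\begin{equation}\label{size}
\begin{aligned}
|a_j|&\leq|a_m|=|N-\nu+1| &&(m\leq j<\nu),\\
|a_j|&=|a_1| &&(1\leq j<m).
\end{aligned}
\end{equation}
Choose $\pi\in\C$ such that $|\pi|$ is the largest of $|\delta|$ and the numbers $|a_j|^{1/(\nu-j)}$, $0\leq j<\nu$. Then $0<|\pi|<1$. Put $\theta=\delta/\pi$ and
$$F(x)=\frac{M_n(\pi x+N)+b}{a_\nu\pi^\nu}=\sum_j\frac{a_j}{a_\nu}\pi^{j-\nu}[x]_j^\theta\in\OO[x].$$
By \eqref{size}, only the terms with $j\in\{0,1,m,\nu\}$ can survive reduction. Hence
$$\bar F=(x^p-\bar\theta^{p-1}x-c)[x]_m^{\bar\theta}+\ell,\qquad\deg\ell\leq1,$$
and $(\bar\theta,c,\ell)\neq(0,0,0)$ by the choice of $\pi$. Lemma \ref{WR} finishes the proof unless $\bar\theta=0$ and $\ell=0$. In that case $\bar F=(x-x_0)^px^m$ with $x_0\neq0$.

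Exactly $p$ zeros of $F$ reduce to $x_0$, and we may assume that one of them, say $\zeta$, is multiple. Put $v=x-\zeta$ and write
$$F=C+v^pE,\qquad C=\sum_{i=2}^{p-1}C_iv^i,\qquad C_i\in\mm,\quad\bar E=x^m.$$
Choose $\eta\in\C$ such that $|\eta|$ is the largest of $|p|$, $|\theta|^{p-1}$ and the $|C_i|$. We claim that $|C_j|=|\eta|$ for some $j\leq m+2$.

Let $\Delta\phi=(\phi(x+\theta)-\phi(x))/\theta$ and $\nabla\phi=(\phi(x)-\phi(x-\theta))/\theta$. Then $\Delta[x]_j^\theta=j[x]_{j-1}^\theta$ and $x\nabla[x]_j^\theta=j[x]_j^\theta$. By \eqref{newt}, $(n-j)a_j=(j+1)(N-j)a_{j+1}$ for $1\leq j<n$. Hence $LF$ is constant, where
$$L=x\nabla\Delta-N\Delta+\pi(n-x\nabla).$$
This operator preserves $\OO[x]$ and reduces to $\bar L\phi=x\phi''-(m-1)\phi'$. Modulo the ideal generated by $v^{p-1}$ and $\eta\mm$, we have
$$\Delta v^p\equiv\nabla v^p\equiv\theta^{p-1},\qquad\nabla\Delta v^p\equiv-pv^{p-2}.$$
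The product rules for $\Delta$ and $\nabla$, together with
$$\nabla\Delta(\phi E)=\phi\,\nabla\Delta E+E\,\nabla\Delta\phi+\Delta\phi\,\Delta E+\nabla\phi\,\nabla E,$$
give $L(v^pE)\equiv\theta^{p-1}(2xE'-NE)-pxv^{p-2}E$ modulo the same ideal. Let $\widehat C,e_1,e_2$ be the reductions of $C/\eta$, $\theta^{p-1}/\eta$, $p/\eta$. They are not all zero, and for some $e_0\in\F$,
\begin{equation}\label{loc}
\bar L\widehat C+(m+1)e_1x^m-e_2x^{m+1}v^{p-2}\equiv e_0\pmod{v^{p-1}}.
\end{equation}
If the claim fails, then $v^{m+3}$ divides $\widehat C$. Since $m+1\leq p-2$, reading \eqref{loc} modulo $v^{m+1}$ gives $e_1=e_0=0$. If $\widehat C\neq0$ has order $i$ in $v$, then $\bar L\widehat C$ has order $i-2\leq p-3$, because $x_0\neq0$. This contradicts \eqref{loc}. So $\widehat C=0$, and then $e_2=0$ as well. This contradiction proves the claim.

Finally, choose $\rho\in\C$ with $|\rho|=\max_i|C_i|^{1/(p-i)}$. By the claim, $0<|\rho|<1$ and the maximum is attained only for $i\leq m+2$. Therefore $F(\zeta+\rho X)/\rho^p$ reduces to $x_0^mX^p+T(X)$ with $2\leq\deg T\leq m+2$. The derivative $T'$ is nonzero of degree at most $m+1$. So this reduction has at least $p-2(m+1)\geq p-3r\geq3$ simple zeros.
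\end{proof}

\section{Application of the criterion of Bilu and Tichy}

To state the criterion, let $D_m(x,a)$ be the Dickson polynomial, given by $D_m(z+a/z,a)=z^m+(a/z)^m$. Let $a,b\in\Q^*$ and $0\neq Q\in\Q[x]$. Up to the order of the two entries, the \emph{standard pairs} of the five kinds are
\begin{enumerate}
\item $(x^m,ax^rQ(x)^m)$ with $0\leq r<m$, $\gcd(r,m)=1$, $r+\deg Q>0$;
\item $(x^2,(ax^2+b)Q(x)^2)$;
\item $(D_m(x,a^l),D_l(x,a^m))$ with $\gcd(m,l)=1$;
\item $(a^{-m/2}D_m(x,a),-b^{-l/2}D_l(x,b))$ with $\gcd(m,l)=2$;
\item $((ax^2-1)^3,3x^4-4x^3)$.
\end{enumerate}

\begin{theorem}[Bilu and Tichy \cite{BT}]\label{BTT}
Let $F,G\in\Q[x]$ be nonconstant. The equation $F(x)=G(y)$ has infinitely many solutions with a bounded denominator if and only if
$$F=\varphi\circ F_1\circ\ell_1,\qquad G=\varphi\circ G_1\circ\ell_2,$$
where $\varphi,\ell_1,\ell_2\in\Q[x]$, the $\ell_i$ are linear, and $(F_1,G_1)$ is a standard pair for which $F_1(x)=G_1(y)$ has infinitely many solutions with a bounded denominator.
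\end{theorem}

The pairs of the third and fourth kind are ruled out by the following lemma.

\begin{lemma}\label{DICK}
Let $s,\beta,\gamma\in\Q$, $n\geq5$ and $(w,d)\neq(0,0)$. Then $M_n$ is not of the form $\ell_1\circ D_n(x,a)\circ\ell_2$ with linear $\ell_1,\ell_2$.
\end{lemma}

\begin{proof}
Otherwise $f=D_n(x,a')+c$ for some $a',c$, since $f$ is monic and $A_1=0$. Then $A_2=-na'$, $A_3=0$ and $A_4=n(n-3)a'^2/2$. Hence $sw=0$ and $(n-2)\kappa_4=3\kappa_2^2$. By \eqref{kap},
$$240w^2+120wd+(n+1)(n+3)d^2=0.$$
This quadratic form is positive definite, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DIO}]
Each of i) and ii) is clearly sufficient. Conversely, suppose that there are infinitely many solutions with a bounded denominator, and apply Theorem \ref{BTT} with $F=M_n$ and $G=g$. Both a) and b) imply $(w,d)\neq(0,0)$. By Theorem \ref{DEC}, $\deg F_1\in\{1,2,n\}$.

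\underline{The case $\deg F_1=1$.} Then i) holds with $P=(F_1\circ\ell_1)^{-1}\circ G_1\circ\ell_2$.

\underline{The case $\deg F_1=2$.} By Theorem \ref{DEC}, $n$ is even, $sw=0$, and there is a linear $\ell\in\Q[x]$ with
$$F_1(\ell_1(x))=\ell\bigl((x-(n-1)s)^2\bigr),\qquad\varphi\circ\ell=\widetilde M_n.$$
Put $P=\ell^{-1}\circ G_1\circ\ell_2$. Then $g=\widetilde M_n\circ P$, and linear substitutions over $\Q$ turn $F_1(x)=G_1(y)$ into $x^2=P(y)$. So ii) holds.

\underline{The case $\deg F_1=n$.} Now $\varphi$ is linear and $\deg G_1=\deg g$. By Lemma \ref{DICK}, the pair is not of the third or fourth kind. Under b), the polynomial $F_1$ has three simple zeros by Theorem \ref{ZER}. As in \cite{KR}, this excludes the other kinds: since $\deg G_1\geq2$, in each of them $F_1$ has at most two simple zeros.

Under a), after scaling $M_n$ belongs to a sequence of real orthogonal polynomials, so its zeros are real and simple. By Rolle's theorem, $M_n'$ is squarefree, and hence so is $F_1'$. The second kind is impossible, as both degrees exceed $2$. In the first and fifth kinds, $F_1$ is $x^n$, or $ax^rQ(x)^m$ with $m\geq3$, or $(ax^2-1)^3$. Since $n\geq5$, in each case $F_1'$ has a multiple zero, a contradiction.
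\end{proof}

\begin{proof}[Proof of Theorem \ref{TWO}]
Suppose that there are infinitely many integer solutions, and apply Theorem \ref{DIO} a) with $g=(c-bM_m)/a$. As $m<n$, we are in case ii), with $n=2m$ and $\deg P=1$. Definiteness gives $w\neq0$, so $s=0$. Thus $M_m$ is even or odd, and since $m\geq4$, the polynomial $g$ has no terms in $x^{m-1}$ and $x^{m-3}$. Therefore the translation which removes the second term of
$$\widetilde M_n=x^m+A_2x^{m-1}+A_4x^{m-2}+A_6x^{m-3}+\cdots$$
also removes the fourth. This means that
$$A_6-\frac{m-2}mA_2A_4+\frac{(m-1)(m-2)}{3m^2}A_2^3=0.$$
By Proposition \ref{COEF}, the left side equals $-n(n-1)(n-2)(n-4)K/6$, where
\begin{align*}
K&=-\kappa_2^3+\frac{n-3}2\kappa_2\kappa_4-\frac{(n-3)(n-5)}{120}\kappa_6\\
&=w^3+w^2d+\frac{n^2+6n+53}{240}wd^2+\frac{(n+1)(n+2)(n+4)}{3780}d^3.
\end{align*}
The condition $K=0$ is invariant under scaling. So we may assume that $d$ is real, $w>0$, and the zeros of $M_n$ are real and simple. If $d\geq0$, the second expression shows that $K>0$. Let $d<0$. The sum of the squares of the zeros is $-2A_2$, so $\kappa_2<0$, that is, $w>-(n+1)d/12$. By \eqref{kap}, this gives $\kappa_4<0$ and $\kappa_6<0$. The first expression now shows that $K>0$. In both cases we have a contradiction.
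\end{proof}

\end{document}
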